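\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{defnot}[thm]{Definitions and Notation}
\newtheorem{facts}[thm]{Basic Facts}
\numberwithin{equation}{thm}
\newcommand{\sF}{\mathscr F}\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}\newcommand{\sI}{\mathscr I}
\newcommand{\sL}{\mathscr L}\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}\newcommand{\sV}{\mathscr V}
\newcommand{\bC}{\mathbb C}\newcommand{\bQ}{\mathbb Q}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}\DeclareMathOperator{\Supp}{Supp}
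\DeclareMathOperator{\depth}{depth}

\begin{document}
\title{Split tangent sheaves and log canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kov\'acs's extension of Steenbrink vanishing is used to show that connections on line
bundles over the smooth locus of a normal variety that is Du~Bois in codimension two have
logarithmic poles and rational residues. It follows that an isolated $\bQ$-Gorenstein
singularity of dimension at least three with decomposable tangent sheaf is log canonical,
and that it is log terminal if it is Cohen--Macaulay. For non-isolated singularities we
obtain a local product structure and a sharp purity theorem for the non-log canonical
locus. The summands may have any rank and need not be integrable.
\end{abstract}
\maketitle

\section{Introduction}

Vanishing theorems on resolutions of singularities control the poles of differential
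forms. Their best known local application is to the Lipman--Zariski problem, which asks
whether a variety with locally free tangent sheaf is smooth. Steenbrink's vanishing theorem
\cite{Ste85} gave a positive answer for isolated singularities of dimension at least three
\cite{vSS85}, and Flenner \cite{Fle88} extended this to varieties that are smooth in
codimension two. The extension theorems of \cite{GKKP11} led to the klt and log canonical
cases \cite{GKKP11,Dru14,GK14a}. The vanishing theorem behind them was generalized to
Du~Bois pairs by Kov\'acs \cite{Kov14}, and the problem was then settled for potentially
Du~Bois varieties \cite{GK14b}. A recent preprint \cite{OAI26} constructs a singular
surface with free tangent sheaf.

Freeness is the extreme case of a much weaker condition, namely that the tangent sheaf
$\sT_X$ is a direct sum. Such decompositions are the starting point of Beauville's
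splitting problem \cite{Bea00} and of the singular Beauville--Bogomolov theorem
\cite{GKP16,HP19}, and they are closely tied to Druel's weakly regular foliations
\cite{Dru21}. The main results of these works assume from the outset that the variety is
smooth or klt. Here we show that a decomposition of $\sT_X$ itself forces mild
singularities.

\begin{thm}\label{thm:isolated}
Let $x\in X$ be an isolated normal $\bQ$-Gorenstein singularity of dimension at least
three. If $\sT_{X,x}$ is decomposable, then $X$ is log canonical, and hence Du~Bois, at
$x$. If in addition $\depth\sO_{X,x}\geq3$, then $X$ is klt at $x$.
\end{thm}

For instance, the module of derivations of a non-rational isolated Gorenstein singularity
of dimension at least three is always indecomposable.

If the singularities are not isolated there is an obvious exception, since the product of
any variety with a smooth one has decomposable tangent sheaf. Call a direct summand
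$\sG\subseteq\sT_X$ of rank $q$ \emph{cylindrical at $x$} if near $x$ it has a basis
$\partial_1,\dots,\partial_q$ and there are regular functions $w_1,\dots,w_q$ with
$\partial_k(w_l)=\delta_{kl}$. Integrating the $\partial_k$ one after the other then gives
an isomorphism of analytic germs $(X,x)\simeq(X',x')\times(\bC^q,0)$. The main result says
that at general points of the bad locus this is the only exception.

\begin{thm}\label{thm:main}
Let $X$ be a normal $\bQ$-Gorenstein variety and let
$\sT_X=\sF_1\oplus\dots\oplus\sF_m$, with $m\geq2$ and all $\sF_i\neq0$. Let $Z$ be either
\begin{enumerate}
\item an irreducible component of the non-lc locus of $X$, or
\item an irreducible component of the non-klt locus of $X$, at whose generic point one of
the following holds: $X$ has depth at least three, $X$ has rational singularities, or all
the $\det\sF_i$ are $\bQ$-Cartier.
\end{enumerate}
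If $\codim_XZ=2$, assume that $X$ is Du~Bois at the generic point of $Z$. Then there is an
index $i$ such that $\bigoplus_{j\neq i}\sF_j$ is cylindrical at a general point of $Z$. In
particular,
$$\codim_XZ\leq\rk\sF_i.$$
\end{thm}

When $\sT_X$ is free this recovers Flenner's theorem on the Lipman--Zariski problem, see
Corollary~\ref{cor:rank-one}. It is a different kind of generalization from that of
\cite{Gra15}, where a sheaf of reflexive $p$-forms is assumed to be free. A forerunner in
dimension two is the theorem of Yoshino and Kawamoto \cite{YK88} that the fundamental
module of a normal surface singularity decomposes only for cyclic quotients.

The bound on the codimension is sharp, and neither the $\bQ$-Gorenstein hypothesis, nor the
one in codimension two, nor the extra hypothesis in (2) can be omitted. On the other hand,
Theorem~\ref{thm:main} falls short of a complete local decomposition theorem. It says
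nothing about splittings at klt points, and it does not classify the log canonical
singularities of depth two, such as cusps, that fall outside of (2).

The determinants of the $\sF_i$ need not be $\bQ$-Cartier, so they cannot be trivialized
by a cover and the extension theorems for forms do not apply to them. They do, however,
carry connections on the smooth locus. After two lemmas on exceptional divisors in
\S\ref{sec:poles}, it is proved in \S\ref{sec:connections} that all such connections are
logarithmic. Their residues are computed in \S\ref{sec:residues}, and this proves
case (1). Case (2) is proved in \S\ref{sec:klt}. The last section contains consequences
and examples.

Several of the ingredients are borrowed. The connections are built from Bott's partial
connection \cite{BB72}, which was applied to splittings in \cite{Bea00}. Using
Bogomolov--Sommese vanishing on exceptional divisors to bound poles follows
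\cite{GKKP11,GK14a}, and controlling residues by negative definiteness is familiar from
\cite{GK14a,Dru14}. Case (2) rests on the extension criterion of Kebekus and Schnell
\cite{KS21}.

\begin{defnot}\label{not}
Varieties are irreducible and defined over $\bC$. Throughout, $X$ is a normal variety of
dimension $n$ with smooth locus $U$. It is \emph{$\bQ$-Gorenstein} if $K_X$ is
$\bQ$-Cartier, and \emph{Du~Bois in codimension two} if it is Du~Bois outside a closed
subset of codimension at least three. Log canonical singularities are Du~Bois by
\cite{KK10}, and klt singularities are rational \cite[5.22]{KM98}.

We fix a resolution $\pi:Y\to X$ which is the blow-up of an ideal cosupported on
$X\setminus U$, and such that $E=\pi^{-1}(X\setminus U)_{\rm red}$ is an snc divisor. In
particular there is an effective divisor $F$ with support $E$ such that $-F$ is
$\pi$-ample. We identify $U$ with $Y\setminus E$. The sheaf of rational $1$-forms with
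poles only along $E$ is $\Omega^1_Y(*E)$. Numerical equivalence over $X$ is denoted by
$\equiv_\pi$, and line bundles are written additively when they are combined with divisors.
Connections are algebraic and are \emph{not} assumed to be flat.
\end{defnot}

\section{Poles along one divisor}\label{sec:poles}

\begin{facts}\label{facts}
The following known results will be used.
\begin{enumerate}
\item[(a)] (Negativity, \cite[3.39]{KM98}.) Let $N\equiv_\pi0$ be a $\bQ$-divisor on $Y$
such that $\pi_*N$ is effective. Then $N$ is effective, and each fibre of $\pi$ is either
contained in $\Supp N$ or disjoint from it. In particular $N=0$ if $N$ is supported on $E$.
\item[(b)] (Bogomolov--Sommese, \cite[6.9]{EV92}.) If $B$ is an snc divisor on a smooth
projective variety $G$, then every invertible subsheaf of $\Omega^k_G(\log B)$ has Iitaka
dimension at most $k$.
\item[(c)] (\cite[Thm.~1.1]{Kov14} for surfaces.) If $\tau:\widetilde S\to S$ is a
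resolution of a normal Du~Bois surface with snc exceptional curve $C$, then
$R^1\tau_*\big(\Omega^1_{\widetilde S}(\log C)(-C)\big)=0$.
\item[(d)] (\cite[Thm.~1.5]{GKKP11}.) If $X$ is log canonical, then every regular $p$-form
on $U$ extends to a section of $\Omega^p_Y(\log E)$.
\item[(e)] (\cite[Thm.~1.1]{KS21}.) A regular $p$-form $\alpha$ on $U$ is regular on $Y$
if, for all local K\"ahler forms $\beta$ and $\gamma$ on $X$ of degrees $n-p$ and $n-p-1$,
the $n$-forms $\alpha\wedge\beta$ and $d\alpha\wedge\gamma$ have no poles on $Y$.
\end{enumerate}
\end{facts}

\begin{notation}
Let $P$ be an irreducible component of $E$. A \emph{general fibre of $P$} is a connected
component of the fibre of $P\to\pi(P)$ over a general point. It is smooth and projective
of dimension $\codim_X\pi(P)-1\geq1$.

Let $\Lambda_P$ be the stalk of $\Omega^1_Y(\log E)$ at the generic point of $P$. Its
reduction $V_P=\Lambda_P\otimes\bC(P)$ is an $n$-dimensional vector space over $\bC(P)$,
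with subspaces
$$V''_P\subseteq V'_P\subseteq V_P.$$
Here $V'_P=\Omega^1_{\bC(P)/\bC}$ is the kernel of the residue map, and $V''_P$ is spanned
by the differentials of the functions coming from $\pi(P)$. Thus $V'_P$ is a hyperplane and
\begin{equation}\label{eq:dim}
\dim V'_P/V''_P=\codim_X\pi(P)-1 .
\end{equation}
An element of $\Lambda_P$ has no pole along $P$ exactly when its class lies in $V'_P$.
\end{notation}

\begin{lem}\label{lem:extremal}
Let $D$ be a $\bQ$-divisor supported on $E$ that has a positive coefficient. Then there is
a component $P$ of $E$, with positive coefficient in $D$, such that $-D$ is big on the
general fibres of $P$.
\end{lem}

\begin{proof}
Let $\lambda>0$ be the smallest number such that $\lambda F-D$ is effective, and let $P$ be
a component of $E$ that does not appear in $\lambda F-D$. Its coefficient in $D$ is
positive. On a general fibre $G$ of $P$, the class $-D=-\lambda F+(\lambda F-D)$ is the
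sum of an ample and an effective class.
\end{proof}

\begin{lem}\label{lem:BS}
Let $P$ be a component of $E$ and $H\subseteq V_P$ a subspace of dimension $p$. Let $\sM$
be a line bundle on $P$ that is big on the general fibres, and let
$\sM\to\Omega^p_Y(\log E)|_P$ be a morphism whose image at the generic point is
$\bigwedge^pH$. Then
$$V'_P\subseteq H+V''_P .$$
\end{lem}

\begin{proof}
Let $G$ be a general fibre of $P$ and $B=(E-P)|_G$. By generic smoothness $B$ is an snc
divisor, and $V''_P\subseteq V'_P$ induce subbundles $\sV''\subseteq\sV'$ of
$\sV=\Omega^1_Y(\log E)|_G$ such that
$$\sV''\simeq\sO_G^{\oplus\dim\pi(P)},\qquad \sV'/\sV''\simeq\Omega^1_G(\log B),\qquad
\sV/\sV'\simeq\sO_G.$$
On a dense open subset of $P$, which we may assume meets $G$, the spaces $H$, $V'_P$,
$V''_P$ and their sums and intersections spread out to subbundles, and $\sM$ maps
isomorphically onto $\bigwedge^pH$. Let $\sH\subseteq\sV$ be the saturated subsheaf induced
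by $H$. Since $\det\sH$ is saturated in $\bigwedge^p\sV$, there is a non-zero morphism
$\sM|_G\to\det\sH$, so $\det\sH$ is big.

Filter $\sH$ by its intersections with $\sV''$ and $\sV'$. The two outer graded pieces are
subsheaves of trivial bundles, so the duals of their determinants are effective. Hence the
middle piece, a subsheaf of $\Omega^1_G(\log B)$, has big determinant. By (\ref{facts}.b)
its rank is $\dim G$. This means that $(H\cap V'_P)+V''_P=V'_P$.
\end{proof}

\section{Vanishing and connections}\label{sec:connections}

The next statement is a dual form of the vanishing theorems of Steenbrink and Kov\'acs for
$(n-1)$-forms. It is stronger than the extension of $1$-forms, because it excludes polar
parts that do not come from a global form. That is what is needed for connections.

\begin{thm}\label{thm:vanishing}
If $X$ is Du~Bois in codimension two, then
$$\pi_*\big(\Omega^1_Y(*E)/\Omega^1_Y(\log E)\big)=0 .$$
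\end{thm}

\begin{proof}
We may assume that $X$ is affine. Suppose that $s$ is a non-zero global section. Choose a
minimal effective divisor $D$, supported on $E$, such that $s$ lies in
$\Omega^1_Y(\log E)(D)/\Omega^1_Y(\log E)$. Then $D\neq0$, and by minimality, for each
component $P$ of $D$ the image $s_P$ of $s$ in $\Omega^1_Y(\log E)(D)|_P$ is non-zero.

Take $P$ as in \eqref{lem:extremal} and apply \eqref{lem:BS} to
$s_P:\sO_P(-D)\to\Omega^1_Y(\log E)|_P$. As $H$ is a line, \eqref{eq:dim} shows that
$\codim_X\pi(P)=2$.

Let $S\subseteq X$ be the intersection of $n-2$ general hyperplane sections. It is a normal
Du~Bois surface \cite[Thm.~6.5]{Kol13}, and $\tau:\widetilde S=\pi^{-1}S\to S$ is a
resolution with snc exceptional curve $C=E|_{\widetilde S}$. Put
$\sN=\Omega^1_Y(\log E)|_{\widetilde S}$. Since $s_P$ does not vanish identically on
$P\cap\widetilde S$, the restriction of $s$ is a non-zero element of
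$$H^0\big(\widetilde S,\sN(*C)/\sN\big)=H^1_C(\widetilde S,\sN).$$
On the other hand there is an exact sequence
$$0\to\sO_{\widetilde S}^{\oplus(n-2)}\to\sN\to\Omega^1_{\widetilde S}(\log C)\to0 .$$
By duality for cohomology with supports \cite[Appendix]{GKK10}, the groups
$H^1_C(\sO_{\widetilde S})$ and $H^1_C(\Omega^1_{\widetilde S}(\log C))$ are dual to
$R^1\tau_*\omega_{\widetilde S}$ and
$R^1\tau_*\big(\Omega^1_{\widetilde S}(\log C)(-C)\big)$ respectively. The former is zero
by Grauert--Riemenschneider vanishing and the latter by (\ref{facts}.c). Hence
$H^1_C(\widetilde S,\sN)=0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:connection}
Let $X$ be Du~Bois in codimension two, $\sL$ a line bundle on $Y$, and $\nabla$ a
connection on $\sL|_U$. Then $\nabla$ has logarithmic poles along $E$, and its residue
$r_P$ along each component $P$ of $E$ is a rational constant. The \emph{residue divisor}
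$R=\sum r_PP$ satisfies
$$\sL+R\equiv_\pi0 .$$
\end{thm}

\begin{proof}
We may assume that $X$ is affine. Let $\ell_a$ be local generators of $\sL$ and write
$\nabla\ell_a=\vartheta_a\otimes\ell_a$. The differences
$\vartheta_a-\vartheta_b=d\log(\ell_a/\ell_b)$ are regular, so the $\vartheta_a$ define a
global section of $\Omega^1_Y(*E)/\Omega^1_Y(\log E)$. It vanishes by
\eqref{thm:vanishing}. Thus the $\vartheta_a$ are logarithmic, and their residues glue to
functions $r_P\in H^0(P,\sO_P)$.

Suppose for a moment that all the $r_P$ are constant, and let $t_{P,a}$ be local equations
of $P$. The forms $\vartheta_a-\sum r_P\,d\log t_{P,a}$ are regular, and their coboundary
represents $c_1(\sL)+\sum r_Pc_1(\sO_Y(P))$ in $H^1(Y,\Omega^1_Y)$. Therefore
\begin{equation}\label{eq:residue}
\sL\cdot C+\sum_P r_P\,(P\cdot C)=0\quad\text{for every complete curve }C.
\end{equation}
This holds for any logarithmic connection with constant residues on a smooth variety with
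an snc divisor. So it only remains to show that the $r_P$ are rational constants.

We use descending induction on $d=\dim\pi(P)$. Let $T\subseteq Y$ be the intersection of
the pull-backs of $d$ general hyperplane sections of $X$ and of $n-d-2$ general very ample
divisors on $Y$. It is a smooth surface and $E|_T$ is snc. A component $Q$ of $E$ with
$\dim\pi(Q)<d$ misses $T$, and if $\dim\pi(Q)>d$, then $r_Q$ is a rational constant by
induction. The remaining components cut out irreducible curves $C_1,\dots,C_l$ on $T$.
These are complete, so the residue of $\nabla|_T$ along $C_k$ is a constant $x_k$. Formula
\eqref{eq:residue} on $T$ gives
$$\sum_kx_k\,(C_k\cdot C_j)\in\bQ\quad\text{for all }j.$$
The $C_k$ are contracted by $\pi|_T$, which is proper and birational onto its image, so
their intersection matrix is negative definite. Hence all $x_k$ are rational. As $T$
varies, the curves $P\cap T$ cover a dense open subset of $P$. The function $r_P$ takes
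only rational values there, and so it is a rational constant.
\end{proof}

For the trivial bundle this gives back the known extension theorem for $1$-forms, cf.\
\cite{Fle88,GK14a,GK14b}.

\begin{cor}\label{cor:one-forms}
If $X$ is Du~Bois in codimension two, then every regular $1$-form $\gamma$ on $U$ is
regular on $Y$.
\end{cor}

\begin{proof}
Apply \eqref{thm:connection} to the connection $d+\gamma$ on $\sO_U$. Then $R\equiv_\pi0$,
so $R=0$ by (\ref{facts}.a).
\end{proof}

\section{The residues of a splitting}\label{sec:residues}

\begin{notation}\label{not:split}
In this section, up to the proof of Theorem~\ref{thm:main}, $X$ is affine and Du~Bois in
codimension two, and $\mu$ is a generator of $\omega_U^{\otimes e}$ for some $e>0$. Write
$K_Y+E\sim_\bQ A=\sum a_PP$, where $a_P$ is the log discrepancy of the component $P$ of $E$.

Let $\sT_X=\sF_1\oplus\dots\oplus\sF_m$ with $m\geq2$ and $n_i=\rk\sF_i>0$. Dually
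$\Omega^1_U=\bigoplus\sF_i^*|_U$. Put
$$L_i=\det\sF_i^*|_U\subseteq\Omega^{n_i}_U,$$
and let $\sL_i\subseteq\Omega^{n_i}_Y(\log E)$ be the saturated subsheaf extending $L_i$.
It is reflexive of rank one, and hence a line bundle.

For a component $P$ of $E$, let $\Lambda_{i,P}\subseteq\Lambda_P$ consist of the forms that
lie in $\sF_i^*$ at the generic point of $X$. This is a saturated submodule over a discrete
valuation ring. So its image $H_{i,P}\subseteq V_P$ has dimension $n_i$, and
$\bigwedge^{n_i}\Lambda_{i,P}$ is the stalk of $\sL_i$ at the generic point of $P$. Note
that the sum of the $H_{i,P}$ need not be direct.
\end{notation}

\begin{lem}\label{lem:bott}
Let $m=2$. There is a connection $\nabla$ on $L_1$ with the following property. If $\alpha$
is a non-zero rational section of $L_1$ with $\nabla\alpha=\vartheta\otimes\alpha$, and
$\gamma$ is a rational section of $\bigwedge^{n_2-1}\sF_2^*$, then
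\begin{equation}\label{eq:bott}
d\alpha\wedge\gamma=\vartheta\wedge\alpha\wedge\gamma .
\end{equation}
The same holds with the indices $1$ and $2$ interchanged.
\end{lem}

\begin{proof}
We work on $U$ and decompose forms into types
$\Omega^{a,b}=\bigwedge^a\sF_1^*\otimes\bigwedge^b\sF_2^*$. Let $\alpha$ and $\beta$ be
local generators of $L_1$ and $L_2$. Writing $\alpha$ as a product of $1$-forms, one sees
that $d\alpha\in\Omega^{n_1,1}\oplus\Omega^{n_1-1,2}$. The first component is
$\theta_\alpha\wedge\alpha$ for a unique $\theta_\alpha\in\Omega^{0,1}$, and
$\theta_{g\alpha}=\theta_\alpha+(d\log g)^{0,1}$ for every unit $g$. In the same way $\beta$
determines $\theta_\beta\in\Omega^{1,0}$, with
$\theta_{g\beta}=\theta_\beta+(d\log g)^{1,0}$. Put
$$\kappa=\frac1e\,d\log\frac{(\alpha\wedge\beta)^{\otimes e}}{\mu},\qquad
\vartheta=\theta_\alpha+\kappa^{1,0}-\theta_\beta .$$
The form $\vartheta$ does not depend on $\beta$, and it changes by $d\log g$ when $\alpha$
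is replaced by $g\alpha$. So $\nabla\alpha=\vartheta\otimes\alpha$ defines a connection.
Since $\Omega^{1,0}\wedge\alpha=0$, the form $d\alpha-\vartheta\wedge\alpha$ has type
$(n_1-1,2)$. Its product with $\gamma$ has type $(n_1-1,n_2+1)$, and so it is zero.
\end{proof}

For arbitrary $m$, apply this to $\sF_i$ and the sum of the other summands. We obtain a
connection on $L_i=\sL_i|_U$. Let $R_i=\sum r_{i,P}P$ be its residue divisor, given by
\eqref{thm:connection}.

\begin{lem}\label{lem:sum}
Let $\Theta\geq0$ be the zero divisor of the wedge product
$\sL_1\otimes\dots\otimes\sL_m\to\omega_Y(E)$. Then $\sL_i\equiv_\pi-R_i$ for all $i$, and
$$R_1+\dots+R_m=\Theta-A .$$
\end{lem}

\begin{proof}
The first claim is part of \eqref{thm:connection}. It gives
$A\equiv_\pi\sum\sL_i+\Theta\equiv_\pi\Theta-\sum R_i$. The two outer divisors are supported
on $E$, so they are equal by (\ref{facts}.a).
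\end{proof}

\begin{lem}\label{lem:zero}
Let $m=2$, $i\in\{1,2\}$, and let $P$ be a component of $E$. If
$$H_{i,P}\subseteq V'_P\subseteq H_{1,P}+H_{2,P},$$
then $r_{i,P}=0$.
\end{lem}

\begin{proof}
By symmetry let $i=1$. The hypothesis gives $V'_P=H_{1,P}+(H_{2,P}\cap V'_P)$. Choose a
basis $\alpha_1,\dots,\alpha_{n_1}$ of $\Lambda_{1,P}$ and elements
$\gamma_1,\dots,\gamma_{n_2-1}$ of $\Lambda_{2,P}$ whose classes together form a basis of
$V'_P$. None of these forms has a pole along $P$. Let $\alpha=\bigwedge\alpha_k$ and
$\gamma=\bigwedge\gamma_k$. Then the left hand side of \eqref{eq:bott} has no pole along
$P$. As $\alpha$ generates $\sL_1$ at the generic point of $P$, the right hand side has
residue $r_{1,P}\cdot(\alpha\wedge\gamma)|_P$. But $(\alpha\wedge\gamma)|_P\neq0$, so
$r_{1,P}=0$.
\end{proof}

The main step is that a positive residue for one summand forces the other summand to be
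cylindrical.

\begin{thm}\label{thm:positive}
Let $m=2$ and suppose that $R_1$ has a positive coefficient. Then there is a component $P$
of $E$ such that $a_P<0$ and $\sF_2$ is cylindrical at a general point of $\pi(P)$.
\end{thm}

\begin{proof}
Let $P$ be given by \eqref{lem:extremal} for $D=R_1$, and drop it from the notation for
$V$, $V'$, $V''$ and $H_i$. Then $r_{1,P}>0$, and $\sL_1\equiv_\pi-R_1$ is big on the
general fibres of $P$. By \eqref{lem:BS},
\begin{equation}\label{eq:contains}
V'\subseteq H_1+V''.
\end{equation}

For $w\in H^0(X,\sO_X)$ write $dw=d_1w+d_2w$ with $d_iw\in H^0(U,\sF_i^*)$. By
\eqref{cor:one-forms} the form $d_iw$ is regular on $Y$, so its class lies in $H_i\cap V'$.
Since $X$ is affine, the classes of the $dw$ span $V''$. Hence $V''\subseteq H_1+H_2$, and
then $V'\subseteq H_1+H_2$ by \eqref{eq:contains}. As $r_{1,P}\neq0$, it follows from
\eqref{lem:zero} that $H_1$ is not contained in the hyperplane $V'$. Together with
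\eqref{eq:contains} this gives
$$H_1+V''=V .$$

Choose $w_1,\dots,w_{n_2}\in H^0(X,\sO_X)$ whose differentials form a basis of $V/H_1$. The
classes of the $d_2w_k$ have the same images in $V/H_1$, so they form a basis of $H_2$.
Therefore
$$H_2\subseteq V'\qquad\text{and}\qquad H_1\oplus H_2=V .$$
Now \eqref{lem:zero}, applied with $i=2$, gives $r_{2,P}=0$. The equality $H_1\oplus H_2=V$
also shows that $P$ does not appear in $\Theta$, so $a_P=-r_{1,P}<0$ by \eqref{lem:sum}.

The form $\sigma=d_2w_1\wedge\dots\wedge d_2w_{n_2}$ is a global section of $\sL_2$ that
generates it at the generic point of $P$. Let $N$ be the sum of its zero divisor and $R_2$.
Then $N\equiv_\pi0$, the divisor $\pi_*N$ is effective, and $P\not\subseteq\Supp N$. By
(\ref{facts}.a), $\Supp N$ is disjoint from the fibre of $\pi$ over a general point
$x\in\pi(P)$. So $\sigma$ has no zeros on $U$ near $x$, that is, the $d_2w_k$ form a basis
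of $\sF_2^*$ there. Since $\sF_2$ is reflexive, the dual basis
$\partial_1,\dots,\partial_{n_2}$ extends to a basis of $\sF_2$ in a neighborhood of $x$.
Finally $\partial_k(w_l)=d_2w_l(\partial_k)=\delta_{kl}$.
\end{proof}

\begin{rem}\label{rem:criterion}
The end of this proof shows the following. Let $\sT_X=\sF\oplus\sG$ with $\rk\sG=q$, and
let $d_\sG w$ be the component of $dw$ in $\sG^*$. If
$d_\sG w_1\wedge\dots\wedge d_\sG w_q$ has no zeros on $U$ near $x$ for some regular
functions $w_k$, then $\sG$ is cylindrical at $x$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case (1)]
We may replace $X$ by any open subset that meets $Z$. So we may assume that $X$ is affine,
that a multiple of $K_X$ is trivial, that the non-lc locus is $Z$, and that the image of
every component of $E$ contains $Z$. As $X\setminus Z$ is Du~Bois, we may also assume that
$X$ is Du~Bois in codimension two.

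Since $X$ is not log canonical, $A$ has a negative coefficient. By \eqref{lem:sum} some
$R_i$ has a positive one. Apply \eqref{thm:positive} to the decomposition of $\sT_X$ into
$\sF_i$ and $\sG=\bigoplus_{j\neq i}\sF_j$. The resulting component $P$ has $a_P<0$, so
$\pi(P)\subseteq Z$ and hence $\pi(P)=Z$. Thus $\sG$ is cylindrical at a general point
$x\in Z$. In the product $(X,x)\simeq(X',x')\times(\bC^{n-n_i},0)$ the non-lc locus contains
$\{x'\}\times\bC^{n-n_i}$, so $\codim_XZ\leq n_i$.
\end{proof}

\section{The non-klt locus}\label{sec:klt}

First we reduce the three alternatives in case (2) to the last one. The next argument is
standard, cf.\ \cite[12.1.4]{KM92}.

\begin{lem}\label{lem:cartier}
In the setting of \eqref{not:split}, if $(R^1\pi_*\sO_Y)_x=0$ for a closed point $x$, then
every $\det\sF_i$ is $\bQ$-Cartier at $x$.
\end{lem}

\begin{proof}
For $k>0$ sufficiently divisible, $\sM=\sL_i^{\otimes k}(kR_i)$ is a line bundle that is
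numerically trivial on the projective scheme $\pi^{-1}(x)$. After replacing $k$ by a
multiple it is algebraically equivalent to zero there, and so its class in
$H^2(\pi^{-1}(x),\mathbb Z)$ vanishes. By the exponential sequence and the hypothesis, $\sM$
is trivial over an analytic neighborhood of $x$. Hence the $k$-th reflexive power of
$\det\sF_i$ is invertible at $x$.
\end{proof}

\begin{lem}\label{lem:depth}
Let $X$ be $\bQ$-Gorenstein and let $z$ be a generic point of its non-klt locus. If
$\depth\sO_{X,z}\geq3$, then $(R^1\pi_*\sO_Y)_z=0$.
\end{lem}

\begin{proof}
Localize at $z$ and let $c=\dim\sO_{X,z}$. The cone of $\sO_X\to R\pi_*\sO_Y$ is supported
at $z$, so there is an exact sequence
$$H^1_z(R\pi_*\sO_Y)\to(R^1\pi_*\sO_Y)_z\to H^2_z(\sO_X).$$
The last group vanishes by assumption. The first is Matlis dual to
$(R^{c-1}\pi_*\omega_Y)_z$, which is zero by Grauert--Riemenschneider vanishing.
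\end{proof}

Next we observe that on a log canonical variety half of the criterion of Kebekus and
Schnell suffices.

\begin{prop}\label{prop:KS}
Let $X$ be affine and log canonical, and let $\alpha$ be a regular $p$-form on $U$ with
$p<n$. If $\alpha\wedge dw_1\wedge\dots\wedge dw_{n-p}$ is regular on $Y$ for all
$w_1,\dots,w_{n-p}\in H^0(X,\sO_X)$, then $\alpha$ is regular on $Y$.
\end{prop}

\begin{proof}
Let $\zeta=\alpha\wedge dw_2\wedge\dots\wedge dw_{n-p}$. Products of differentials of
global functions generate the K\"ahler forms, so by (\ref{facts}.e) it is enough to show
that $d\zeta=d\alpha\wedge dw_2\wedge\dots\wedge dw_{n-p}$ is regular on $Y$. By
(\ref{facts}.d) the form $\zeta$ is logarithmic. So we need $d\rho=0$, where
$\rho=\res_P\zeta$ and $P$ is any component of $E$.

By assumption $\rho\wedge d(w|_P)=0$ for all $w\in H^0(X,\sO_X)$. Choose a dense open
subset $W\subseteq\pi(P)$ over which $(P,(E-P)|_P)$ is relatively snc, and on which there
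are \'etale coordinates $z_1,\dots,z_d$ coming from $H^0(X,\sO_X)$. Over $W$ we then have
$\rho=dz_1\wedge\dots\wedge dz_d\wedge\rho'$ for a unique relative logarithmic form $\rho'$,
and
$$d\rho=\pm\,dz_1\wedge\dots\wedge dz_d\wedge d_{P/W}\rho'.$$
The fibres are projective, and global logarithmic forms on them are closed
\cite[3.2.14]{Del71}. Hence $d\rho=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case (2)]
If $X$ is not log canonical at the generic point of $Z$, then $Z$ is a component of the
non-lc locus and case (1) applies. So, shrinking $X$, we may assume that it is affine and
log canonical, that a multiple of $K_X$ is trivial, and that the non-klt locus is $Z$. By
\eqref{lem:cartier} and \eqref{lem:depth} we may further assume that each $L_i$ has a
trivial power.

Let $g:X'\to X$ be the normalization of $X$ in the compositum of the cyclic covers that
trivialize the $L_i$. It is Galois, and \'etale over $U$. By \cite[5.20]{KM98}, $X'$ is log
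canonical with non-klt locus $Z'=g^{-1}(Z)_{\rm red}$. Shrinking $X$ again, we may assume
that $Z$ is smooth and that $Z'\to Z$ is \'etale. The decomposition pulls back to
$g^{-1}U$, and extends by reflexivity to $\sT_{X'}=\bigoplus\sF'_i$.

Let $\alpha_i$ be a reflexive $n_i$-form on $X'$ that generates $\det(\sF'_i)^*$. Then
$\nu=\alpha_1\wedge\dots\wedge\alpha_m$ generates $\omega_{X'}$. On a resolution $Y'$ of $X'$
as in \eqref{not}, $\nu$ does have poles, they are simple, and they lie over $Z'$. Hence
some $\alpha_i$ is not regular on $Y'$. Put $\sG=\bigoplus_{j\neq i}\sF_j$,
$\sG'=\bigoplus_{j\neq i}\sF'_j$ and $q=n-n_i$. By \eqref{prop:KS} there are functions
$w'_1,\dots,w'_q$ on $X'$ such that
$$\alpha_i\wedge d_{\sG'}w'_1\wedge\dots\wedge d_{\sG'}w'_q
=\alpha_i\wedge dw'_1\wedge\dots\wedge dw'_q=h\,\nu$$
is not regular on $Y'$. Here $h$ is a regular function on $X'$, and it follows that
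$h(x')\neq0$ for some $x'\in Z'$. By \eqref{rem:criterion}, $\sG'$ is cylindrical at $x'$.

It remains to descend to $X$. A basis $\partial_1,\dots,\partial_q$ of $\sG'$ near $x'$ has
linearly independent values at $x'$. These are tangent to $Z'$, because local flows preserve
the non-klt locus. Since $Z'\to Z$ is \'etale, there are $w_1,\dots,w_q\in H^0(X,\sO_X)$ such
that the matrix $\big(\partial_k(g^*w_l)\big)$ is invertible at $x'$. So the pull-back of
$\sigma=d_\sG w_1\wedge\dots\wedge d_\sG w_q$ has no zeros on $g^{-1}U$ near $x'$. As $g$ is
open, $\sigma$ has no zeros on $U$ near $g(x')$. By \eqref{rem:criterion}, $\sG$ is
cylindrical at $g(x')$, and hence at a general point of $Z$. The bound on the codimension
follows as in case (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isolated}]
A decomposition of $\sT_{X,x}$ extends to a neighborhood of $x$, and its summands have rank
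less than $n$. So $Z=\{x\}$ can satisfy neither (1) nor (2) of Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}\label{rem:complete}
Idempotents of finite algebras lift over henselian local rings. Hence if the completion of
$\sT_{X,x}$ is decomposable, then so is $\sT_X$ on an \'etale neighborhood of $x$.
Theorem~\ref{thm:isolated} therefore also holds for analytic and formal decompositions.
\end{rem}

\section{Consequences and examples}

The first consequence extends the Lipman--Zariski theorems quoted in the introduction from
free sheaves to sums of reflexive sheaves of rank one.

\begin{cor}\label{cor:rank-one}
Let $X$ be $\bQ$-Gorenstein and Du~Bois in codimension two, and assume that $\sT_X$ is a
direct sum of sheaves of rank one. Then $X$ is log canonical. If moreover $X$ has rational
singularities, or if the summands are $\bQ$-Cartier, then $X$ is locally the quotient of a
smooth variety by a finite abelian group. If the summands are invertible, then $X$ is
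smooth.
\end{cor}

\begin{proof}
A normal variety is smooth in codimension one. So Theorem~\ref{thm:main} shows that $X$ is
log canonical, and that it is klt under the further hypotheses. In that case the summands
are $\bQ$-Cartier by \eqref{lem:cartier}. The abelian cover $X'$ of \S\ref{sec:klt}, taken
locally on $X$, is klt with free tangent sheaf, so it is smooth by \cite[Thm.~6.1]{GKKP11}.
If the summands are invertible we may take $X'=X$.
\end{proof}

The second removes the klt assumption from a case of the decomposition theorem for
varieties with trivial canonical class.

\begin{cor}
Let $X$ be a Cohen--Macaulay projective variety of dimension at least three with isolated
singularities and $K_X\sim_\bQ0$. If $\sT_X$ is decomposable, then $X$ has a smooth finite
cover that is \'etale in codimension one.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:isolated}, $X$ is klt. By \cite[Thm.~1.5]{HP19} it has a finite cover
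$X'$, \'etale in codimension one, which is a product of an abelian variety and of
Calabi--Yau and irreducible symplectic varieties. The last two kinds of factors have stable
tangent sheaves \cite[\S8]{GKP16}. Since $\sT_{X'}$ is decomposable, $X'$ is either abelian
or a product of two varieties of positive dimension. Its singularities are isolated by
purity of the branch locus, so in both cases it is smooth.
\end{proof}

Finally, the following examples show that the hypotheses of Theorem~\ref{thm:main} are
needed. That the bound on the codimension is attained is seen by taking the product of an
isolated non-lc hypersurface singularity of dimension at least three with an affine space.

\begin{example}
Let $C$ be a smooth projective curve of genus at least two, with Jacobian $J$, and let
$\Delta\subseteq C^n$ be the small diagonal, $n\geq2$. It is the fibre over the origin of
the map $C^n\to J^{n-1}$ given by $(p_1,\dots,p_n)\mapsto(p_i-p_1)_{i\geq2}$, and its
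conormal bundle $\omega_C^{\oplus(n-1)}$ is ample. So the Stein factorization $f:C^n\to X$
contracts $\Delta$ to an isolated singular point $x$, and is an isomorphism over a
punctured neighborhood of $x$. Near $x$ the sheaf $\sT_X$ is a sum of $n$ sheaves of rank
one.

The singularity is not Du~Bois. Indeed, that would imply $(R^1f_*\sI_\Delta)_x=0$, whereas
this module surjects onto $H^1(C,\omega_C)^{\oplus(n-1)}$.

If $n\geq3$, then $f$ is small near $x$ and $K_{C^n}\cdot\Delta>0$, so $X$ is not
$\bQ$-Gorenstein at $x$. Without the $\bQ$-Gorenstein hypothesis, even the Du~Bois
conclusion of Theorem~\ref{thm:isolated} therefore fails in every dimension.

If $n=2$, use uniformizing coordinates $z_1,z_2$ near $\Delta$. The form
$(z_1-z_2)^{-2}dz_1\wedge dz_2$ is invariant under M\"obius transformations, and it
generates $\omega_X$ near $x$. So $X$ is Gorenstein and not log canonical at $x$, and the
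hypothesis in codimension two cannot be omitted. According to \cite{OAI26} it cannot be
omitted even when the summands are free.
\end{example}

\begin{example}
A Hilbert modular cusp of dimension $n$ is an isolated singularity whose punctured
neighborhood is a quotient of a domain in $\mathbb H^n$ by a group of translations and
multiplications by totally positive units. The coordinate directions split its tangent
sheaf into $n$ summands of rank one; by \eqref{rem:complete} such a splitting exists on an
algebraic model. The form $dz_1\wedge\dots\wedge dz_n$ generates the canonical sheaf, and
the singularity is log canonical but not klt. So the extra hypothesis in case (2) of
Theorem~\ref{thm:main}, and the depth hypothesis in Theorem~\ref{thm:isolated}, are both
necessary.
\end{example}

\end{document}
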